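\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ter}{\operatorname{ter}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Optimality of the three-stage Clos network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A switching network is strictly nonblocking if every idle input can be connected to every idle output, however the calls in progress have been routed. In 1953 Clos constructed such a network of depth three with $n$ inputs, $n$ outputs and $4\sqrt2\,n^{3/2}+O(n)$ edges. A theorem of Friedman shows that this is best possible up to a constant factor.

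We prove that the constant $4\sqrt2$ is optimal among all networks of depth three. When $n=2m(m+1)$ and $m$ is large, we show that the Clos network has exactly the minimum number of edges, and we determine all networks that attain this minimum. The main tool is a blocking criterion, valid in any depth, which treats the input side and the output side of a network separately.

We also find the leading constant in depth four, where the minimum number of edges is $4n^{3/2}+O(n^{4/3})$.
\end{abstract}

\section{Introduction}

\subsection{Nonblocking networks}

A crossbar that joins $n$ telephone lines to $n$ others has $n^2$ switches. One of the oldest questions about communication networks asks how many switches can be saved by passing the calls through intermediate stages, see the survey~\cite{Pip} and the book~\cite{Hwang}. In the usual graph model, wires are vertices and switches are edges.

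\begin{definition}
An $n$-network is a finite acyclic digraph with a set $I$ of $n$ inputs, each of indegree $0$, and a disjoint set $O$ of $n$ outputs, each of outdegree $0$. A route is a directed path from an input to an output. The size of the network is its number of edges, and its depth is the largest number of edges on a route.

A state is a set of vertex-disjoint routes. A vertex is busy if it lies on one of these routes, and idle otherwise. The network is strictly nonblocking if, in every state, every idle input is joined to every idle output by a route of idle vertices.
\end{definition}

Let $s_k(n)$ be the minimum size of a strictly nonblocking $n$-network of depth at most $k$. If the depth is not restricted, the minimum size has order $n\log n$. The lower bound is due to Shannon~\cite{Shannon}, and the upper bound to Bassalygo and Pinsker~\cite{BP}, who improved on a construction of Cantor~\cite{Cantor}.

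In fixed depth $k$, two weaker requirements are understood up to logarithmic factors. If calls may be rerouted, or if they are placed according to a suitable rule, the minimum size is $n^{1+1/k+o(1)}$, by results of Pippenger and Yao~\cite{PY} and of Feldman, Friedman and Pippenger~\cite{FFP}. Friedman showed that strictly nonblocking networks must be larger.

\begin{theorem}[\cite{Friedman}]\label{thm:friedman}
For every fixed $k\ge 2$ we have $s_k(n)=\Omega\big(n^{1+1/(k-1)}\big)$.
\end{theorem}

\subsection{The Clos network}

The standard example of a strictly nonblocking network was found by Clos~\cite{Clos}.

\begin{definition}[Clos network with parameter $m$]\label{def:clos}
Split the inputs into $r=\lceil n/m\rceil$ groups of size at most $m$, and do the same with the outputs. Give every group its own block of $2m-1$ new vertices. Add all edges from each input group to its block, and all edges from each output block to its group. Finally, add a perfect matching from every input block to every output block.
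\end{definition}

Clos always matches the $i$-th vertex of one block to the $i$-th vertex of the other, but any matchings will do. Indeed, an idle input and an idle output are joined by $2m-1$ internally disjoint routes, and each of their two blocks has at most $m-1$ busy vertices. The size of the network is
\begin{equation}\label{eq:clos}
(2m-1)(2n+r^2),
\end{equation}
which is $4\sqrt2\,n^{3/2}+O(n)$ for $m=\lceil\sqrt{n/2}\,\rceil$.

It is classical that, in general, the blocks of this construction cannot be made smaller. That argument concerns only networks of this particular shape. An arbitrary network of depth three need not have groups or layers, and its degrees may vary widely. Theorem~\ref{thm:friedman} shows that such a network can save at most a constant factor, and to our knowledge it has remained open whether any saving is possible. Our first result answers this question. Let
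$$
\psi(M):=\frac{4M}{(M+1)^2}
\qquad\text{and}\qquad
f(n):=\min_{M\in\mathbb N}\big(2nM+n^2\psi(M)\big).
$$
If $m$ divides $n$, then the term with $M=2m-1$ equals~\eqref{eq:clos}.

\begin{theorem}\label{thm:three}
The following holds for every large enough $n$.
\begin{enumerate}
\item[(a)] We have $s_3(n)\ge f(n)$. In particular, $s_3(n)=4\sqrt2\,n^{3/2}+O(n)$.
\item[(b)] If $n=2m(m+1)$ for an integer $m\ge1$, then
$$s_3(n)=4(m+1)(4m^2-1).$$
Apart from isolated vertices, the networks that attain this minimum are exactly the Clos networks with parameter $m$.
\end{enumerate}
\end{theorem}

\subsection{A fourth stage}

By applying his construction recursively, Clos obtained networks of depth $2j-1$ and size $O(n^{1+1/j})$. For depth four this gives nothing beyond $s_4(n)\le s_3(n)$, while Theorem~\ref{thm:friedman} gives $s_4(n)=\Omega(n^{4/3})$. We show that a fourth stage saves asymptotically a factor of exactly $\sqrt2$.

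\begin{theorem}\label{thm:four}
We have $s_4(n)=4n^{3/2}+O(n^{4/3})$.
\end{theorem}

In both lower bounds we try to separate an input $x$ from an output $y$ by occupying vertices close to them. The difficulty is that a vertex can only be occupied by a complete route. Calls that block vertices near $y$ need inputs, and these may be the inputs that are needed to block vertices near $x$. We measure this competition by a flow problem. In depth three we show that it occurs only in networks that waste more edges than it can save. In depth four it affects the leading term, and we balance the two sides by blocking a random set of neighbours.

\bigskip

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the facts about linkages, flows and random subsets that we need. In Section~\ref{sec:block} we prove the blocking criterion. We apply it to prove Theorem~\ref{thm:three} in Section~\ref{sec:three} and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:concl} lists some open problems.

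\bigskip

\textbf{Notation.}
We write $\mathbb N=\{1,2,\ldots\}$. Inputs and outputs are called \emph{terminals}. All other vertices of a network $G$ are called \emph{links}, and $L$ is the set of links. We always assume that every link lies on a route, since the other links can be deleted. In depth at most $k$, a directed path in $G[L]$ then has at most $k-1$ vertices.

For a terminal $z$, let $N(z)$ be the set of links adjacent to $z$, and let $d(z):=|N(z)|$. For a set $S$ of terminals, let $N(S):=\bigcup_{z\in S}N(z)$. For a link $v$, let $a_v$ and $b_v$ be the numbers of inputs and of outputs adjacent to $v$. The size of $G$ is
$$e(G)=e_I+e_L+e_O+e_0,$$
where the four terms count the edges from $I$ to $L$, inside $L$, from $L$ to $O$, and from $I$ to $O$.

Reversing all edges exchanges inputs and outputs and preserves the property of being strictly nonblocking. Hence every definition and statement below has a \emph{mirror image}, which we use freely.

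\section{Preliminaries}\label{sec:prelim}

\subsection{Linkage Tools}

Let $S$ and $T$ be vertex sets in a finite digraph $H$. An \emph{$S$--$T$ linkage} is a set $\cR$ of vertex-disjoint directed paths, each starting in $S$ and ending in $T$. A path may consist of a single vertex. We write $\ini(\cR)$, $\ter(\cR)$ and $V(\cR)$ for the sets of first vertices, last vertices and all vertices of these paths. Let $\rho(S,T)$ be the largest number of paths in an $S$--$T$ linkage. When we work in a network $G$, the function $\rho$ refers to $H=G[L]$.

\begin{theorem}[Perfect~\cite{Perfect}, Pym~\cite{Pym}]\label{thm:pym}
In every finite digraph the following holds.
\begin{enumerate}
\item[(a)] For fixed $T$, the function $S\mapsto\rho(S,T)$ is the rank function of a matroid. In particular, it is monotone and submodular.
\item[(b)] If $\cP$ and $\cQ$ are $S$--$T$ linkages, then there is an $S$--$T$ linkage $\cR$ with $\ini(\cP)\subseteq\ini(\cR)$ and $\ter(\cQ)\subseteq\ter(\cR)$.
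\end{enumerate}
\end{theorem}

We need two consequences. The first is standard.

\begin{lemma}\label{lem:span}
Let $T\subseteq U$ and $\rho(T,B)=\rho(U,B)$. Then $\rho(T\cup Z,B_0)=\rho(U\cup Z,B_0)$ for every $B_0\subseteq B$ and every vertex set $Z$.
\end{lemma}

\begin{proof}
Let $\cP$ be a largest $T$--$B$ linkage and $\cQ$ a largest $U$--$B_0$ linkage. Theorem~\ref{thm:pym}(b) gives a $U$--$B$ linkage $\cR$ with $\ini(\cP)\subseteq\ini(\cR)$ and $\ter(\cQ)\subseteq\ter(\cR)$. Since $|\cR|\le\rho(U,B)=|\cP|$, we have $\ini(\cR)=\ini(\cP)\subseteq T$. Hence $\rho(T,B_0)=\rho(U,B_0)$. By submodularity, this equality survives the addition of $Z$.
\end{proof}

The second allows us to move the starting points of a linkage without uncovering any vertex of $B$.

\begin{lemma}\label{lem:reroute}
Let $H$ be acyclic, let $T\subseteq U$ and let $\rho(T,B)=\rho(U,B)$. Let $\cR$ be a linkage with $P_0\subseteq\ini(\cR)\subseteq U$. Then there is a linkage $\cR'$ such that
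$$
P_0\subseteq\ini(\cR')\subseteq P_0\cup T,\qquad
\ter(\cR)\cap B\subseteq\ter(\cR')\subseteq\ter(\cR),\qquad
V(\cR)\cap B\subseteq V(\cR').
$$
\end{lemma}

\begin{proof}
Let $B_0:=V(\cR)\cap B$ and $B_1:=B_0\setminus\ter(\cR)$. For every $w\in B_1$ add a new vertex $w^+$, and let all edges that leave $w$ start at $w^+$ instead. Let $B_1^+$ be the set of new vertices, and let $\rho'$ refer to the new digraph. A path to $B$ can be stopped at its first vertex in $B$, so
$$\rho'(T,B)=\rho(T,B)=\rho(U,B)=\rho'(U,B).$$

Cutting the paths of $\cR$ at the vertices of $B_1$ gives a linkage $\cR_1$ in the new digraph with $\ini(\cR_1)=\ini(\cR)\cup B_1^+$ and $\ter(\cR_1)=\ter(\cR)\cup B_1\supseteq B_0$. Put $Z:=P_0\cup B_1^+$. Then $\cR_1$ shows that $\rho'(U\cup Z,B_0)=|B_0|$. By Lemma~\ref{lem:span}, there is a linkage $\cQ$ with $\ini(\cQ)\subseteq T\cup Z$ and $\ter(\cQ)=B_0$. Let $\cP$ consist of the paths of $\cR_1$ that start in $Z$. Theorem~\ref{thm:pym}(b) gives a linkage $\cR_2$ with
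$$Z\subseteq\ini(\cR_2)\subseteq T\cup Z\qquad\text{and}\qquad B_0\subseteq\ter(\cR_2)\subseteq\ter(\cR)\cup B_1 .$$
For every $w\in B_1$, one path of $\cR_2$ ends at $w$ and one starts at $w^+$. Identify each $w^+$ with $w$. This creates no cycle, as $H$ is acyclic, and the resulting linkage $\cR'$ has the required properties.
\end{proof}

\subsection{Flow Tools}

A \emph{flow} from $S$ to $T$ assigns nonnegative weights to the directed paths from $S$ to $T$. Its \emph{value} is the total weight. The \emph{throughput} of a vertex or an edge is the total weight of the paths containing it.

In a network, let $B\subseteq L$ and $c\colon I\to[0,\infty)$. We denote by $\val(c,B)$ the largest value of a flow from $I$ to $B$ in which every input $x$ has throughput at most $c(x)$ and every link has throughput at most $1$. Clearly $\val(c,B)\le|B|$. In the next theorem, (a) follows from the max-flow min-cut theorem and Menger's theorem, and (c) is the integrality of the flow polytope, see~\cite{Schrijver}. For (b), see Megiddo~\cite{Megiddo}.

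\begin{theorem}\label{thm:flow}
Write $c(X):=\sum_{x\in X}c(x)$.
\begin{enumerate}
\item[(a)] We have $\val(c,B)=\min_{X\subseteq I}\big(c(X)+\rho(N(I\setminus X),B)\big)$.
\item[(b)] The function $B\mapsto\val(c,B)$ is monotone and submodular.
\item[(c)] If a flow from $S$ to $T$ in an acyclic digraph has throughput at most $1$ at every vertex, then there is a random $S$--$T$ linkage that uses each vertex and each edge with probability equal to its throughput.
\end{enumerate}
\end{theorem}

We call a set $X$ that attains the minimum in (a) a \emph{minimiser} for $(c,B)$.

For an input $x$ and a set $P\subseteq N(x)$, let $\Gamma(P)$ be the set of inputs adjacent to some link of $P$. The \emph{load} of $P$ is
$$\lambda_I(P):=\max_{\varnothing\ne P'\subseteq P}\frac{|P'|}{|\Gamma(P')|},$$
with $\lambda_I(\varnothing):=0$. By the fractional form of Hall's theorem, this is the least $\lambda$ such that each link of $P$ can distribute one unit among its adjacent inputs with no input receiving more than $\lambda$ in total. The uniform distributions give
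\begin{equation}\label{eq:load}
\lambda_I(P)\le\sum_{u\in P}\frac1{a_u}.
\end{equation}
The mirror image of $\lambda_I$ is denoted by $\lambda_O$.

\subsection{Probabilistic Tools}

Besides Chebyshev's inequality we use the following known fact, see, e.g.,~\cite{FMV}.

\begin{lemma}\label{lem:sample}
Let $g$ be a nonnegative submodular set function. Let $J'$ contain each element of a finite set $J$ independently with probability $q$. Then $\Exp[g(J')]\ge q\,g(J)$.
\end{lemma}

\begin{proof}
Write $J=\{v_1,\ldots,v_s\}$ and $J_i=\{v_1,\ldots,v_i\}$. By submodularity, $g(J')\ge g(\varnothing)+\sum_{i:\,v_i\in J'}\big(g(J_i)-g(J_{i-1})\big)$. The right side has expectation $(1-q)g(\varnothing)+q\,g(J)$.
\end{proof}

\section{Blocking a pair of terminals}\label{sec:block}

The following definition expresses that the inputs other than $x$ can occupy a set $P$ and, at the same time, serve a set $B$ so well that $x$ has nothing to add.

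\begin{definition}
Let $x\in I$, $P\subseteq N(x)$ and $B\subseteq L$. We call $x$ dispensable for $(P,B)$ if there is a set $T\subseteq L$ such that $\rho(T\cup N(x),B)=\rho(T,B)$ and the links of $P\cup T$ can be matched to distinct adjacent inputs in $I\setminus\{x\}$.
\end{definition}

For outputs we use the mirror image of this definition. The two conditions can be checked separately, and together they give a blocking state.

\begin{lemma}[Blocking criterion]\label{lem:block}
Let $x\in I$, $y\in O$ and $A,B\subseteq L$, and let $P\subseteq A\cap N(x)$ and $Q\subseteq B\cap N(y)$. Suppose that every route from $x$ to $y$ has its first link in $P$, or its last link in $Q$, or a link in $A\cap B$. If $x$ is dispensable for $(P,B)$ and $y$ is dispensable for $(Q,A)$, then the network is not strictly nonblocking.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be the sets showing that $x$ and $y$ are dispensable. Put $U:=T\cup N(x)$ and $U':=T'\cup N(y)$. Among all $U$--$U'$ linkages in $G[L]$, choose $\cR$ so that
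$$\Lambda(\cR):=|\ini(\cR)\cap P|+|\ter(\cR)\cap Q|+|V(\cR)\cap A\cap B|$$
is largest. Apply Lemma~\ref{lem:reroute} with $P_0=\ini(\cR)\cap P$. Since $Q\subseteq B$, none of the three terms decreases, and we obtain an optimal linkage $\cR'$ with $\ini(\cR')\subseteq P\cup T$. Next apply the mirror image of that lemma to $\cR'$, with the sets $T'$, $U'$, $A$ and $\ter(\cR')\cap Q$. Since $P\subseteq A$, we obtain an optimal linkage $\cR''$ with $\ter(\cR'')\subseteq Q\cup T'$ and $\ini(\cR'')\subseteq\ini(\cR')\subseteq P\cup T$.

The two matchings extend $\cR''$ to a state in which $x$ and $y$ are idle. Suppose there is an idle route from $x$ to $y$. Its links form a path from $U$ to $U'$ that is disjoint from $\cR''$. Adding this path to $\cR''$ increases $\Lambda$, a contradiction.
\end{proof}

We find dispensable inputs outside minimum cuts.

\begin{lemma}\label{lem:cut}
Let $c\colon I\to[0,t]$, let $X$ be a minimiser for $(c,B)$, and let $S:=I\setminus X$. Let $x\in S$, and let $P\subseteq N(x)$ satisfy $\lambda_I(P)<1-t$. Then there is a set $T\subseteq N(S)$ with $|T|=\rho(T,B)=\rho(N(S),B)$ such that $P\cup T$ can be matched into $I\setminus\{x\}$. In particular, $x$ is dispensable for $(P,B)$.
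\end{lemma}

\begin{proof}
Take a flow attaining $\val(c,B)$. The paths starting in $X$ have total weight at most $c(X)$. By Menger's theorem, those starting in $S$ have total weight at most $\rho(N(S),B)$. As $X$ is a minimiser, both bounds are attained. Keep only the paths starting in $S$.

For every $u\in P$ add a new vertex $u^*$, with edges from the inputs adjacent to $u$. Send one unit of flow to each $u^*$ so that no input sends more than $\lambda_I(P)$ to the new vertices. Every input now has throughput at most $t+\lambda_I(P)<1$.

Consider the random linkage given by Theorem~\ref{thm:flow}(c). Almost surely it uses every $u^*$, and its other paths go from $S$ to $B$. The number of these other paths is at most $\rho(N(S),B)$ and has this expectation, so it equals $\rho(N(S),B)$ almost surely. With positive probability $x$ is not used. Fix such an outcome, and let $T$ be the set of first links of the paths that end in $B$. The first edges of the paths provide the required matching. The last assertion follows from $T\cup N(x)\subseteq N(S)$.
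\end{proof}

\section{Networks of depth three}\label{sec:three}

\subsection{Proof of Theorem~\ref{thm:three}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
The function $\psi(M)=4/(M+2+1/M)$ is strictly decreasing on $\mathbb N$. It is at least $4/(M+3)$, so the inequality of arithmetic and geometric means gives $f(n)\ge4\sqrt2\,n^{3/2}-6n$. In view of~\eqref{eq:clos}, it remains to prove $s_3(n)\ge f(n)$.

Let $G$ be a strictly nonblocking $n$-network of depth at most three, where $n$ is large. The bound on the depth implies that
\begin{equation}\label{eq:depth}
\text{no link has both an in-neighbour and an out-neighbour in $L$.}
\end{equation}
Put $\mu:=\sqrt{n/2}$ and $\beta:=f(n)/n^2$. The choice $M=\lceil2\mu\rceil$ shows that
\begin{equation}\label{eq:beta}
\beta=\min_{M\in\mathbb N}\Big(\frac{2M}n+\psi(M)\Big)\le\frac4\mu+\frac1{\mu^2}.
\end{equation}

\medskip

\textbf{Charging the edges:}
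For an input $x$, a link $v$ and an output $y$, let
$$\sigma_v(x):=\sum_{u\in N(x):\ uv\in E(G)}\frac1{a_u}
\qquad\text{and}\qquad
W(x,y):=\sum_{v\in N(y)}\frac{\sigma_v(x)}{b_v}.$$
Thus $W(x,y)$ is the sum of $1/(a_ub_v)$ over all edges $uv$ from $N(x)$ to $N(y)$. It equals its own mirror image, and
\begin{equation}\label{eq:sumW}
\sum_{x\in I}\sum_{y\in O}W(x,y)=e_L .
\end{equation}
Our aim is to show that $2d(y)/n+W(x,y)$ and $2d(x)/n+W(x,y)$ are at least $\beta$ on average.

In a Clos network with parameter close to $\mu$ we have $b_v\approx\mu$ and $\sigma_v(x)\approx1/\mu$ for typical $x$, $y$ and $v\in N(y)$. We keep track of the links that deviate from this. Let $y$ be an output and $v\in N(y)$.
\begin{itemize}
\item The link $v$ is \emph{weak for an input $x$} if $b_v>1.2\mu$ or $\sigma_v(x)<0.8/\mu$. Let $p(x,y)$ be the number of links in $N(y)$ that are weak for $x$.
\item The link $v$ is \emph{poor} if it is weak for more than $n/10$ inputs, and \emph{rich} otherwise.
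\item The output $y$ is \emph{regular} if $d(y)\le2.05\mu$ and $N(y)$ has at most $\mu/20$ poor links.
\end{itemize}
If $y$ is regular, let $R(y)$ be the set of rich links in $N(y)$. Otherwise let $R(y):=\varnothing$. In both cases put $D(y):=N(y)\setminus R(y)$. For an input $x$, define $R(x)$ and $D(x)$ as the mirror images, and let
$$\Delta:=\sum_{z\in I\cup O}|D(z)|.$$
Every $v\in R(y)$ has $b_v\le1.2\mu$ and an in-neighbour in $L$. Every $u\in R(x)$ has $a_u\le1.2\mu$ and an out-neighbour in $L$. By~\eqref{eq:depth}, the sets $R(x)$ and $R(y)$ are disjoint.

\medskip

\textbf{Blocking:}
We first show that only the links of $D(y)$ compete for the inputs near $x$.

\begin{claim}\label{clm:disp}
For every output $y$ there are numbers $t(x,y)\ge0$, $x\in I$, with
$$\sum_{x\in I}t(x,y)=O(|D(y)|\log n)$$
such that the following holds. If $P\subseteq N(x)$ satisfies $|P|\le n/100$ and $\lambda_I(P)<1-t(x,y)$, and if $D(y)\subseteq B\subseteq N(y)$ and $|B\cap R(y)|\le1.25\mu$, then $x$ is dispensable for $(P,B)$.
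\end{claim}

\begin{proof}
Write $D=D(y)$. For $i\ge0$ let $t_i:=2^i\cdot20|D|/n$, and let $X_i$ be a minimiser for the constant function $t_i$ and the set $D$. If $D=\varnothing$, choose $X_i=\varnothing$. We have $t_i|X_i|\le|D|$, and hence $|X_i|\le2^{-i}n/20$. Define $t(x,y):=t_i$, where $i$ is the least index with $x\notin X_i$. Only $O(\log n)$ of the sets $X_i$ are nonempty, so
$$\sum_{x\in I}t(x,y)\le nt_0+\sum_{i\ge0}t_{i+1}|X_i|=O(|D|\log n).$$

Now fix $x$, $P$ and $B$ as in the claim, let $i$ be the index belonging to $x$, and put $S:=I\setminus X_i$. Lemma~\ref{lem:cut} gives an $N(S)$--$D$ linkage $\cR$ with $\rho(N(S),D)$ paths and a matching of $P\cup\ini(\cR)$ into $I\setminus\{x\}$. We extend both by adding, one at a time, a path $uv$ with $u\in N(S)$ for each $v\in B\cap R(y)$.

Consider such a link $v$. Then $y$ is regular, so the current linkage has at most $|B|\le\mu/20+1.25\mu=1.3\mu$ paths. By~\eqref{eq:depth}, the link $v$ could only be the last vertex of a path, so it is not yet used. Again by~\eqref{eq:depth}, each path contains at most one in-neighbour of $v$.

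Let $Z$ be the set of inputs for which $v$ is not weak and which are adjacent to no unused in-neighbour of $v$. Each used in-neighbour contributes at most $1$ to $\sum_{x'\in I}\sigma_v(x')$. Therefore $0.8|Z|/\mu\le1.3\mu$, which gives $|Z|<0.82n$. Since $v$ is rich, more than $0.08n$ inputs are adjacent to an unused in-neighbour of $v$. At most $n/20+n/100+1.3\mu+1<0.08n$ inputs lie in $X_i$, are already matched, or equal $x$. So some unused in-neighbour $u$ of $v$ is adjacent to an unmatched input in $S\setminus\{x\}$. Add the path $uv$, and match $u$ to this input unless $u\in P$.

Let $T\subseteq N(S)$ be the set of first vertices of the final linkage. Then
$$\rho(T,B)\ge\rho(N(S),D)+|B\setminus D|\ge\rho(N(S),B)\ge\rho(T\cup N(x),B),$$
so $x$ is dispensable for $(P,B)$.
\end{proof}

Let $t(y,x)$ denote the numbers given by the mirror image of Claim~\ref{clm:disp}. Call a pair $(x,y)\in I\times O$ \emph{exceptional} if one of the following holds:
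\begin{enumerate}
\item[(i)] $xy$ is an edge,
\item[(ii)] $t(x,y)+t(y,x)>1/20$,
\item[(iii)] $d(x)>n/100$ or $d(y)>n/100$,
\item[(iv)] $|N(x)\cap R(y)|>\mu/20$ or $|N(y)\cap R(x)|>\mu/20$.
\end{enumerate}
There are $e_0$ pairs of type (i) and $O(\Delta\log n)$ pairs of type (ii). A terminal $z$ with $d(z)>n/100$ is not regular, so it lies in $n<100|D(z)|$ pairs. Hence there are at most $100\Delta$ pairs of type (iii). Next, $N(x)\cap R(y)\subseteq D(x)$, and a link lies in $R(y)$ for at most $1.2\mu$ outputs $y$. Thus $\sum_y|N(x)\cap R(y)|\le1.2\mu|D(x)|$. Together with the mirror image, this shows that there are at most $24\Delta$ pairs of type (iv).

Let $\ell(x,y):=1$ for exceptional pairs, and $\ell(x,y):=t(x,y)+t(y,x)$ for all other pairs. Then
\begin{equation}\label{eq:loss}
\sum_{x\in I}\sum_{y\in O}\ell(x,y)\le e_0+O(\Delta\log n).
\end{equation}

\begin{claim}\label{clm:cover}
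Let $(x,y)$ be a pair that is not exceptional. Let $P\subseteq N(x)$ and $Q\subseteq N(y)$ be such that every edge $uv$ from $N(x)$ to $N(y)$ has $u\in P$ or $v\in Q$. If $|P\cap R(x)|\le1.2\mu$ and $|Q\cap R(y)|\le1.2\mu$, then
$$\lambda_I(P)\ge1-t(x,y)\qquad\text{or}\qquad\lambda_O(Q)\ge1-t(y,x).$$
\end{claim}

\begin{proof}
Let $C:=N(x)\cap N(y)$, $A:=P\cup D(x)\cup C$ and $B:=Q\cup D(y)\cup C$. As (iv) fails, $|A\cap R(x)|$ and $|B\cap R(y)|$ are at most $1.25\mu$. As (iii) fails, $|P|$ and $|Q|$ are at most $n/100$. If both inequalities of the claim fail, then by Claim~\ref{clm:disp} and its mirror image, $x$ is dispensable for $(P,B)$ and $y$ is dispensable for $(Q,A)$.

A route from $x$ to $y$ has one or two links. If it has one, this link lies in $C\subseteq A\cap B$. If it has two, the first lies in $P$ or the second lies in $Q$. This contradicts Lemma~\ref{lem:block}.
\end{proof}

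We now choose $P$ and $Q$. The choice of $Q$ is the classical greedy rule for scheduling unit jobs with deadlines.

\begin{claim}\label{clm:pair}
Let $(x,y)$ be a pair that is not exceptional, and let $M:=d(y)$. Then $M\ge1$ and
$$W(x,y)\ge\big(1-\ell(x,y)\big)\psi(M).$$
If $M\le2.05\mu$, then moreover
$$W(x,y)\ge\big(1-\ell(x,y)\big)\psi(M)\Big(1+\frac{p(x,y)}{10^4M}\Big).$$
\end{claim}

\begin{proof}
Write $t=t(x,y)$, $t'=t(y,x)$, $p=p(x,y)$ and $\sigma_v=\sigma_v(x)$. Give each $v\in N(y)$ the \emph{label} $h_v:=\lceil(1-t')b_v\rceil$. Call a subset of $N(y)$ \emph{feasible} if, for every $j\in\mathbb N$, it has at most $j-1$ links of label at most $j$. Start with $Q=\varnothing$, go through $N(y)$ in order of non-increasing $\sigma_v$, and add each link to $Q$ whenever $Q$ stays feasible.

If $Q'\subseteq Q$ is nonempty and $b$ is the largest value of $b_v$ on $Q'$, then
$$|Q'|\le\lceil(1-t')b\rceil-1<(1-t')b.$$
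As $Q'$ is adjacent to at least $b$ outputs, we get $\lambda_O(Q)<1-t'$. We also get $|Q\cap R(y)|\le1.2\mu$.

Let $P$ be the set of links in $N(x)$ that have an out-neighbour in $N(y)\setminus Q$, and let $\Sigma:=\sum_{v\in N(y)\setminus Q}\sigma_v$. Then $\sum_{u\in P}1/a_u\le\Sigma$. If $\Sigma<1-t$, then $|P\cap R(x)|\le1.2\mu$, and $\lambda_I(P)<1-t$ by~\eqref{eq:load}. This contradicts Claim~\ref{clm:cover}. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\ge1-t\ge0.95,
\end{equation}
and in particular $M\ge1$.

For $\theta>0$ put
$$V_\theta:=\{v\in N(y):\sigma_v\ge\theta\},\qquad k_\theta:=|V_\theta\setminus Q|,\qquad w_\theta:=\sum_{v\in V_\theta}\frac1{h_v}.$$
Since $1/b_v\ge(1-t')/h_v$, we have
\begin{equation}\label{eq:integrals}
\Sigma=\int_0^\infty k_\theta\,d\theta
\qquad\text{and}\qquad
W(x,y)\ge(1-t')\int_0^\infty w_\theta\,d\theta .
\end{equation}

Fix $\theta$ with $k:=k_\theta\ge1$. Call $j\in\mathbb N$ \emph{tight} if $Q\cap V_\theta$ has exactly $j-1$ links of label at most $j$. The number $1$ is tight. Let $j$ be the largest tight number. A link $v\in V_\theta\setminus Q$ was rejected because, for some $j'\ge h_v$, we had already chosen $j'-1$ links of label at most $j'$. These links lie in $V_\theta$, so $j'$ is tight and $h_v\le j$. Therefore exactly $K:=j+k-1$ links of $V_\theta$ have label at most $j$. As $1\le K\le M$, we obtain
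\begin{equation}\label{eq:level}
\frac{w_\theta}{k}\ge\frac{j+k-1}{jk}\ge\psi(K)\ge\psi(M).
\end{equation}
Together with~\eqref{eq:Sigma} and~\eqref{eq:integrals}, this proves the first bound.

Now let $M\le2.05\mu$, so that $M+1\le2.1\mu$. We improve~\eqref{eq:level} in two cases.
\begin{itemize}
\item Case 1: $i:=\max\{j,k\}>1.1\mu$. The expression $\frac{j+k-1}{jk}=1-(1-\frac1j)(1-\frac1k)$ is non-increasing in $j$ and in $k$. Also $j+k\le M+1$ and $2i-M-1\ge0.1\mu\ge(M+1)/21$. Hence
$$\frac{w_\theta}k\ge\frac M{i(M+1-i)}=\frac{4M}{(M+1)^2-(2i-M-1)^2}\ge\Big(1+\frac1{441}\Big)\psi(M).$$
\item Case 2: $j\le1.1\mu$ and $\theta\ge0.8/\mu$. The $K$ links found above have $\sigma_v\ge0.8/\mu$ and $b_v\le1.1\mu/0.95<1.2\mu$. None of them is weak for $x$, so $K\le M-p$. If $p\ge1$, then $M\ge2$ and
$$\frac{\psi(K)}{\psi(M)}=1+\frac{(M-K)\big(1-\frac1{MK}\big)}{K+2+\frac1K}\ge1+\frac p{4M}.$$
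\end{itemize}
In both cases $w_\theta\ge k_\theta\,\psi(M)\big(1+\frac p{500M}\big)$. If neither case applies, then $\theta<0.8/\mu$ and $k_\theta\le1.1\mu$. Such values of $\theta$ contribute at most $0.88$ to $\Sigma$. By~\eqref{eq:Sigma} we have $\Sigma-0.88\ge\Sigma/20$, and so
$$\int_0^\infty w_\theta\,d\theta\ge\psi(M)\Big(\Sigma+\frac p{500M}(\Sigma-0.88)\Big)\ge(1-t)\,\psi(M)\Big(1+\frac p{10^4M}\Big).$$
The second bound now follows from~\eqref{eq:integrals}.
\end{proof}

\medskip

\textbf{Summing over all pairs:}
The next claim shows that every link of $D(y)$ raises the charge of $y$ by a constant.

\begin{claim}\label{clm:terminal}
Every output $y$ satisfies
$$2d(y)+\sum_{x\in I}W(x,y)\ge n\beta+10^{-7}|D(y)|-\frac5\mu\sum_{x\in I}\ell(x,y).$$
\end{claim}

\begin{proof}
Let $M:=d(y)$. Suppose first that $M>2.05\mu$, so that $|D(y)|=M$. We have $\frac4M-\frac2{\mu^2}\le\psi(M)\le\frac2\mu$. With~\eqref{eq:beta} and $1-2\mu/M\ge1/41$, this gives
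$$\frac{2M}n+\psi(M)-\beta\ge\frac M{\mu^2}\Big(1-\frac{2\mu}M\Big)^2-\frac3{\mu^2}\ge\frac M{1000n}.$$
The first bound of Claim~\ref{clm:pair} holds trivially for exceptional pairs. Hence every input $x$ satisfies
$$\frac{2M}n+W(x,y)\ge\beta+\frac M{1000n}-\frac2\mu\,\ell(x,y),$$
and we sum over $x$.

Now suppose that $M\le2.05\mu$. Then $4/(M+1)^2\ge1/n$. By the second bound of Claim~\ref{clm:pair} and~\eqref{eq:beta},
$$\frac{2M}n+W(x,y)\ge\big(1-\ell(x,y)\big)\Big(\beta+\frac{p(x,y)}{10^4n}\Big)\ge\beta+\frac{p(x,y)}{10^4n}-\frac5\mu\,\ell(x,y).$$
Again this also holds for exceptional pairs. Either $D(y)$ is the set of poor links in $N(y)$, or there are more than $\mu/20\ge M/41$ poor links. In both cases $\sum_xp(x,y)\ge n|D(y)|/410$. Summing over $x$ proves the claim.
\end{proof}

Add Claim~\ref{clm:terminal} over all outputs and its mirror image over all inputs. By~\eqref{eq:sumW} and~\eqref{eq:loss},
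$$2(e_I+e_L+e_O)\ge2f(n)+10^{-7}\Delta-\frac{10}\mu\big(e_0+O(\Delta\log n)\big).$$
All implied constants are absolute. For large $n$ we conclude that
\begin{equation}\label{eq:final}
e(G)\ge f(n)+10^{-8}\Delta+\frac{e_0}2\ge f(n),
\end{equation}
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}(b)}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
Let $n=2m(m+1)$ and $g(M):=2nM+n^2\psi(M)$. Then
$$g(M+1)-g(M)=2n\Big(1-\frac{2n(M^2+M-1)}{(M+1)^2(M+2)^2}\Big).$$
This is positive for $M=2m-1$, because $(m+1)(4m^2-2m-1)<m(2m+1)^2$. It is negative for $M=2m-2$, because $(m+1)(4m^2-6m+1)>m(2m-1)^2$ when $m\ge3$. The function $g$ is convex for $M\ge2$, and $g(1)>n^2$. So $M=2m-1$ is its only minimum point on $\mathbb N$, and
$$f(n)=g(2m-1)=4(m+1)(4m^2-1).$$
By~\eqref{eq:clos}, every Clos network with parameter $m$ has this size.

Conversely, let $G$ be strictly nonblocking, of depth at most three and of size $f(n)$. Deleting the links that lie on no route cannot reduce the size, so these links are isolated and we ignore them. We use the notation of part (a). By~\eqref{eq:final} we have $\Delta=e_0=0$. Hence no pair is exceptional, all numbers $t(x,y)$ and $t(y,x)$ vanish, and $N(x)=R(x)$ is disjoint from $N(y)=R(y)$. Claim~\ref{clm:pair} and its mirror image give
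$$\frac{2d(z)}n+W(x,y)\ge\frac{2d(z)}n+\psi(d(z))\ge\beta$$
for every pair $(x,y)$ and each $z\in\{x,y\}$. These inequalities add up to $2e(G)\ge2f(n)$, so they are all equalities. Thus every terminal has degree $M=2m-1$, and $W(x,y)=\psi(M)$ for every pair.

Fix a pair $(x,y)$ and return to the proof of Claim~\ref{clm:pair}, where now $h_v=b_v$. We must have $\Sigma=1$ and $w_\theta=k_\theta\psi(M)$ for all $\theta>0$. If $V_\theta\ne\varnothing$, then $k_\theta\ge1$ and equality holds throughout~\eqref{eq:level}. This forces $K=M$, $j=k=m$ and $b_v=m$ for all $v\in N(y)$. In particular $V_\theta=N(y)$. So all the numbers $\sigma_v(x)$ with $v\in N(y)$ are equal, and $\Sigma=1$ gives $\sigma_v(x)=1/m$. By the mirror image, $a_u=m$ for all $u\in N(x)$. Hence every $v\in N(y)$ has exactly one in-neighbour in $N(x)$. By the mirror image again, the edges from $N(x)$ to $N(y)$ form a perfect matching.

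Suppose that two links of $N(x)$ are adjacent to different sets of inputs. Let $P\subseteq N(x)$ be a set of $m$ links containing both. It is adjacent to at least $m+1$ inputs, and each nonempty proper subset is adjacent to at least $m$ inputs. Thus $\lambda_I(P)<1$. Let $Q$ consist of the $m-1$ matching partners of $N(x)\setminus P$. Then $\lambda_O(Q)<1$. Since $m\le\mu$, this contradicts Claim~\ref{clm:cover}.

So all links of $N(x)$ are adjacent to the same $m$ inputs. These inputs have degree $2m-1$, and hence they all have the neighbourhood $N(x)$. The same holds for the outputs. This gives the groups, blocks and matchings of Definition~\ref{def:clos}, and they account for all $f(n)$ edges.
\end{proof}

\section{Networks of depth four}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
\textbf{Upper bound:}
We replace the first stage of the Clos network by two sparse stages. Let $p:=\lceil n^{1/6}\rceil$, $m:=p^3$, $q:=2p^2+p$ and $M:=pq=2m+p^2$. Split the inputs into $r:=\lceil n/m\rceil\le m$ groups of size at most $m$, and do the same with the outputs. Give every group a block of $M$ links. Add all edges from each output block to its group, and a perfect matching from every input block to every output block.

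Split each input group into at most $p^2$ subgroups of size at most $p$, and split its block into $q$ parts of size $p$. Give every subgroup $q$ new links, with edges from all its inputs. Join the $i$-th of these links to all links in the $i$-th part of the block. The resulting network has depth four and size at most
$$nq+rp^2M+r^2M+nM\le4n^{3/2}+O(n^{4/3}).$$

An idle input $x$ and an idle output $y$ are joined by $M$ routes, one for each matching edge between their blocks. At most $p-1$ links of $N(x)$ are busy, and each lies on $p$ of these routes. Each of the two blocks has at most $m-1$ busy links, and each of those lies on one route. Since $p(p-1)+2(m-1)<M$, some route is idle.

\bigskip

\textbf{Lower bound:}
Let $G$ be a strictly nonblocking $n$-network of depth at most four. Let $F_2$ be the set of edges $uv$ inside $L$ for which $v$ has no out-neighbour in $L$, and let $F_1$ be the set of all other edges inside $L$. For $P\subseteq N(x)$ and $Q\subseteq N(y)$, define
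\begin{align*}
A_x(P)&:=N(x)\cup\{w\in L:\ uw\in F_1\text{ for some }u\in N(x)\setminus P\},\\
B_y(Q)&:=N(y)\cup\{w\in L:\ wv\in F_2\text{ for some }v\in N(y)\setminus Q\}.
\end{align*}
For $B\subseteq L$, let $\kappa(x,B)$ be the least $t\in[0,1]$ such that $x$ is dispensable for $(P,B)$ whenever $P\subseteq N(x)$ and $\lambda_I(P)<1-t$. This number exists, because the admissible values of $t$ form a closed set containing $1$. Put
$$\tau(x,y):=\min_{Q\subseteq N(y)}\max\big\{\lambda_O(Q),\ \kappa(x,B_y(Q))\big\}.$$
The choice $Q=\varnothing$ shows that $\tau(x,y)\le1$. Let $\tau(y,x)$ be the mirror image, defined with $\lambda_I(P)$ and $\kappa(y,A_x(P))$.

\begin{claim}\label{clm:tau}
If $xy$ is not an edge, then $\tau(x,y)+\tau(y,x)\ge1$.
\end{claim}

\begin{proof}
Suppose not. Let $Q$ and $P$ attain the two minima, and put $A:=A_x(P)$ and $B:=B_y(Q)$. Then
$$\lambda_I(P)\le\tau(y,x)<1-\tau(x,y)\le1-\kappa(x,B).$$
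So $x$ is dispensable for $(P,B)$, and in the same way $y$ is dispensable for $(Q,A)$.

Consider a route from $x$ to $y$ whose first link is not in $P$ and whose last link is not in $Q$. If it has one link, this link lies in $A\cap B$. If its links are $u,v$, then $v\in A\cap B$ when $uv\in F_1$, and $u\in A\cap B$ when $uv\in F_2$. If its links are $u,w,v$, then $uw\in F_1$, and $wv\in F_2$ because the depth is at most four. Thus $w\in A\cap B$. This contradicts Lemma~\ref{lem:block}.
\end{proof}

It remains to bound the average of $\tau$. For a link $v$, let $e_v$ be the number of edges of $F_2$ that enter $v$.

\begin{claim}\label{clm:average}
For every output $y$ and every $\delta>0$,
$$\sum_{x\in I}\tau(x,y)\le\frac{\sqrt n}2\sum_{v\in N(y)}\sqrt{\frac{e_v}{b_v}}+d(y)+\delta n+\frac4{\delta^2}\sum_{v\in N(y)}\frac{e_v}{b_v}.$$
\end{claim}

\begin{proof}
Let $V:=\{v\in N(y):e_v>0\}$, and define
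$$\omega_v:=\frac14\sqrt{\frac n{e_vb_v}}\quad(v\in V),\qquad
\alpha:=\frac14\sum_{v\in V}\sqrt{\frac{e_v}{nb_v}},\qquad
\eta:=\frac4{\delta^2n}\sum_{v\in V}\frac{e_v}{b_v}.$$
We have to show that $\sum_x\tau(x,y)\le2\alpha n+d(y)+\delta n+\eta n$.

For a real number $r\ge1$, let $J_r$ contain each $v\in V$ independently with probability $\min\{1,r\omega_v\}$. Put $Q_r:=V\setminus J_r$, $B_r:=B_y(Q_r)$ and $Y_r:=\sum_{v\in Q_r}1/b_v$. Then $\lambda_O(Q_r)\le Y_r$ by~\eqref{eq:load}, and
\begin{equation}\label{eq:ball}
\Exp|B_r|\le d(y)+r\sum_{v\in V}\omega_ve_v=d(y)+r\alpha n.
\end{equation}
Since $1-z\le\frac1{4z}$ for all $z>0$, we have
$$\Exp[Y_r]\le\sum_{v\in V}\frac1{4r\omega_vb_v}=\frac{4\alpha}r.$$
Only links with $\omega_v<1$ can belong to $Q_r$, and these satisfy $1/b_v^2<16e_v/(nb_v)$. So $Y_r$ has variance at most $\eta\delta^2$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
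\Pr\Big[\lambda_O(Q_r)<\frac{4\alpha}r+\delta\Big]\ge1-\eta .
\end{equation}

Next we show that, for every $c\colon I\to[0,\infty)$,
\begin{equation}\label{eq:mono}
\text{the function }\ r\mapsto\frac1r\,\Exp[\val(c,B_r)]\ \text{ is non-increasing.}
\end{equation}
The set $B_y(V\setminus J)$ is the union of $N(y)$ and one fixed set for each $v\in J$. By Theorem~\ref{thm:flow}(b), the function $g(J):=\val(c,B_y(V\setminus J))$ is therefore monotone and submodular. Let $1\le r'\le r$, and let $J'$ keep each element of $J_r$ independently with probability $r'/r$. Then $J'$ contains the links $v\in V$ independently, with probabilities at most $\min\{1,r'\omega_v\}$. Monotonicity and Lemma~\ref{lem:sample} give
$$\Exp[g(J_{r'})]\ge\Exp[g(J')]\ge\frac{r'}r\,\Exp[g(J_r)],$$
which is~\eqref{eq:mono}.

Let $x_1,\ldots,x_s$ be the inputs with $\tau(x,y)>\alpha+\delta$, in order of non-increasing $\tau(x,y)$. If there are none, we are done. Otherwise put
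$$t_i:=\tau(x_i,y)-\delta\qquad\text{and}\qquad r_i:=\frac{t_i}{t_i-\alpha}.$$
Then $1\le r_1\le\ldots\le r_s$ and $4\alpha/r_i=4\alpha(t_i-\alpha)/t_i\le t_i$. For $1\le i\le s+1$, let $c_i$ take the value $t_j$ at $x_j$ for $i\le j\le s$, and the value $0$ at all other inputs. Put $g_i(r):=\frac1r\Exp[\val(c_i,B_r)]$.

Fix $i\le s$. By~\eqref{eq:cheb}, with probability at least $1-\eta$ we have $\lambda_O(Q_{r_i})<\tau(x_i,y)$. In this event the definition of $\tau$ gives $\kappa(x_i,B_{r_i})\ge\tau(x_i,y)>t_i$. All values of $c_i$ are at most $t_i$, so by Lemma~\ref{lem:cut} every minimiser for $(c_i,B_{r_i})$ contains $x_i$. Theorem~\ref{thm:flow}(a) then gives
$$\val(c_{i+1},B_{r_i})\le\val(c_i,B_{r_i})-t_i .$$
Outside this event we still have $\val(c_{i+1},B_{r_i})\le\val(c_i,B_{r_i})$. Hence
$$g_i(r_i)-g_{i+1}(r_i)\ge(1-\eta)\frac{t_i}{r_i}=(1-\eta)(t_i-\alpha).$$
By~\eqref{eq:mono} we have $g_{i+1}(r_i)\ge g_{i+1}(r_{i+1})$ for $i<s$, and $g_{s+1}=0$. Summing over $i$ and using~\eqref{eq:ball}, we obtain
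$$(1-\eta)\sum_{i=1}^s(t_i-\alpha)\le g_1(r_1)\le d(y)+\alpha n.$$
Finally, $\sum_i(t_i-\alpha)\le n$, and so
$$\sum_{x\in I}\tau(x,y)\le(\alpha+\delta)n+\sum_{i=1}^s(t_i-\alpha)\le2\alpha n+d(y)+\delta n+\eta n .$$
This proves the claim.
\end{proof}

Take $\delta=n^{-1/6}$ and sum Claim~\ref{clm:average} over all outputs. A link $v$ is counted $b_v$ times, and $\sqrt{e_vb_v}\le(e_v+b_v)/2$. Hence
$$\sum_{x\in I}\sum_{y\in O}\tau(x,y)\le\Big(\frac{\sqrt n}4+4n^{1/3}\Big)\big(|F_2|+e_O\big)+n^{11/6}.$$
The proof of Claim~\ref{clm:average} works for any set of edges inside $L$ in place of $F_2$. Its mirror image therefore gives the same bound for the numbers $\tau(y,x)$, with $|F_1|+e_I$ in place of $|F_2|+e_O$. By Claim~\ref{clm:tau},
$$n^2\le e_0+\sum_{x\in I}\sum_{y\in O}\big(\tau(x,y)+\tau(y,x)\big)\le\Big(\frac{\sqrt n}4+4n^{1/3}\Big)e(G)+2n^{11/6}.$$
It follows that
$$e(G)\ge4n^{3/2}\cdot\frac{1-2n^{-1/6}}{1+16n^{-1/6}}\ge4n^{3/2}-72n^{4/3},$$
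which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Lower order terms}

Theorem~\ref{thm:three} determines $s_3(n)$ exactly along an infinite sequence, and up to $O(n)$ in general. For other values of $n$ the groups of a Clos network may have unequal sizes, which can cost a linear number of edges. The bound $f(n)$ does not take this into account.

\begin{problem}
Determine $s_3(n)$ for every large $n$.
\end{problem}

We did not optimise the constants, and our proof of the exact result needs $n$ to be very large. It would be interesting to know whether the formula in Theorem~\ref{thm:three}(b) holds for all $m\ge3$. For $m=3$ it would give $s_3(24)=560$, compared with $576$ for the crossbar. In depth four we do not know the order of $s_4(n)-4n^{3/2}$.

\subsection{More stages}

In depth five, the recursive construction of Clos gives
$$s_5(n)\le2n(2m-1)+(2m-1)\,s_3\big(\lceil n/m\rceil\big)$$
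for every $m$. With the best choice of $m$, the right side is $\big(12\cdot2^{1/3}+o(1)\big)n^{4/3}$.

\begin{problem}
Is $s_5(n)=\big(12\cdot2^{1/3}+o(1)\big)n^{4/3}$?
\end{problem}

Lemma~\ref{lem:block} holds in every depth, but its sets $P$ and $Q$ consist of neighbours of the two terminals. A sharp bound in depth five seems to need a version in which they may also contain links at distance two.

\end{document}
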